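\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\Yss}{\overline Y^{\mathrm{ss}}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\nBl}{\widetilde{\mathrm{Bl}}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\limquot}{\mathbin{/_{\!\scriptscriptstyle\mathrm{LQ}}}}
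\newcommand{\nlimquot}{\mathbin{/^{\sim}_{\!\scriptscriptstyle\mathrm{LQ}}}}

\begin{document}

\title{Point Configurations and Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of B\"aker embeds the normalised limit quotient of $\PP_1^n$ by the group of
translations into the normalisation of an iterated blow-up of $\PP_1^{n-1}$. We give a
short proof without toric geometry. A valuation arranges the $n$ points in a tree. Its
values on the centres of the blow-up and on the linear systems defining the quotients are
linear in the edge lengths, and either list of values determines these lengths. We also
find out exactly which points of the normalised blow-up belong to the quotient.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about configurations of $n\ge 2$ points on the projective line, two of which
are identified if they differ by a translation. Let $U\subseteq\PP_1^n$ be the set of
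$n$-tuples of distinct points, over an algebraically closed field $\KK$. Given a subgroup
$G\subseteq\mathrm{SL}(2,\KK)$, geometric invariant theory offers many birational models
of $U/G$. The limit quotient combines them into a single one, which one would like to know
explicitly.

For $G=\mathrm{SL}(2,\KK)$, Kapranov \cite{Kap} identified it with $\overline M_{0,n}$ and
with an iterated blow-up of $\PP_{n-3}$. For the maximal torus one obtains the Losev--Manin
space \cite{LM}, again a blow-up of projective space.

The group $\Ga$ of translations is not reductive. B\"aker \cite{Bae} defined a limit
quotient for it, using the enveloped quotients of Doran and Kirwan \cite{DK} and a
construction of Arzhantsev, Celik and Hausen \cite{ACH}, and compared it with the following
blow-up. Let $[T_i:S_i]$, $2\le i\le n$, be the coordinates of $\PP_1^{n-1}$. For
$\emptyset\ne A\subseteq\{2,\ldots,n\}$ let $X_A$ be the subscheme with ideal sheaf
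\[
 I_A\ :=\ \big\langle\,T_i^2,\ T_jS_k-T_kS_j;\ i,j,k\in A\,\big\rangle .
\]
Order the sets $A$ in any way such that each precedes its proper subsets. Blowing up the
scheme-theoretic proper transforms of the $X_A$ in this order gives a variety
$\Bl(\PP_1^{n-1})$. The one-element sets may be included or left out; our proof covers both
conventions.

\begin{introtheorem}[B\"aker]
The normalised limit quotient $\PP_1^n\nlimquot\Ga$ and the normalisation
$\nBl(\PP_1^{n-1})$ of the iterated blow-up fit into a chain of open embeddings
\[
 U/\Ga\quad\subseteq\quad\PP_1^n\nlimquot\Ga\quad\subseteq\quad\nBl(\PP_1^{n-1}).
\]
\end{introtheorem}

Here $U/\Ga$ is the quotient in the category of separated varieties. For $n\ge3$ it is the
orbit space; for $n=2$ the two orbits with a point at infinity cannot be separated.

The proof in \cite{Bae}, the only one known to us, computes a GIT-fan, embeds the quotients
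into toric varieties, and compares a Gelfand--Kapranov--Zelevinsky decomposition with an
iterated stellar subdivision along a tropical variety. The last step requires an extension
of the combinatorial blow-ups of Feichtner and Kozlov \cite{FK}. We need none of this, nor
Kapranov's theorem. To a valuation $v$ of the function field of $U/\Ga$ we attach integers
$\ell_A\ge0$, and we show by counting that
\[
 v(I_A)\ =\ \sum_{B\supseteq A}\ell_B,
 \qquad\qquad
 -2\,v(F_w)\ =\ \sum_A\min\Big(\sum_{i\in A}w_i,\ \sum_{i\notin A}w_i\Big)\,\ell_A ,
\]
where $F_w$ is the linear system defining the quotient of weight $w$. Both systems of
equations can be solved for the $\ell_A$. It follows that a normal model makes all $I_A$
invertible if and only if it resolves all $F_w$. A dimension count then takes care of the
proper transforms. The same computation identifies the open subset $\PP_1^n\nlimquot\Ga$,
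see Theorem~\ref{thm:open}. For $n\ge4$ this corrects the supplementary description in
\cite[Theorem~5.2]{Bae}, see Remark~\ref{rem:correction}.

Several ingredients have a history. Decomposing a tree metric into splits goes back to
Buneman \cite{Bun}, and the tree of a configuration over a valued field is familiar from
\cite{Kap,SS}. Compatible two-block partitions also govern the proof in \cite{Bae}.
Encoding invariants by graphs is classical, see \cite{HMSV}. Treating ideals and linear
systems as functions of a valuation is Zariski's point of view \cite[Appendix~4]{ZS}, see
also \cite{KK}. Our formula for $v(F_w)$ has close relatives on $\overline M_{0,n}$ in the
work of Altmann and Hein \cite{AH} and of Alexeev and Swinarski \cite{AS}. For building
sets of smooth centres, Li \cite{Li} showed that the iterated blow-up is the blow-up of the
product of the ideals; Proposition~\ref{pro:iterated} is an analogue for the non-reduced
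centres $X_A$. None of these results is used in the proofs. Other compactifications of
configurations modulo non-reductive groups are studied in \cite{GG,Zah}.

Section~\ref{sec:limit} recalls the limit quotients and describes them by graphs.
Section~\ref{sec:val} proves the two formulas, and Section~\ref{sec:blowups} deals with the
proper transforms. The main theorems are deduced in Section~\ref{sec:main}.

\tableofcontents

\section{The non-reductive limit quotient}
\label{sec:limit}

We begin with the definitions of \cite[Section~2]{Bae}, in the case at hand. Put
$N:=\{1,\ldots,n\}$ and $N_2:=\{2,\ldots,n\}$, and let $\cA$ be the set of non-empty subsets
of $N_2$. For $A\subseteq N$ and $w\in\QQ^n$ write $A^c:=N\setminus A$,
$w(A):=\sum_{i\in A}w_i$ and $|w|:=w(N)$.

The Cox ring of $\PP_1^n$ is $\KK[a_1,b_1,\ldots,a_n,b_n]$ with
$\deg a_i=\deg b_i=e_i\in\ZZ^n$, and $c\in\Ga$ acts by $(a_i,b_i)\mapsto(a_i+cb_i,b_i)$. The
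algebra $R$ of invariants is generated by
\[
 b_i\qquad\text{and}\qquad p_{jk}:=a_jb_k-a_kb_j ,
\]
see \cite[Theorem~1.1]{Shm}. This is the first fundamental theorem for $\mathrm{SL}(2,\KK)$,
valid in every characteristic \cite{DP}, applied to $n+1$ vectors one of which is fixed to
be $(1,0)$. Apart from textbook material it is the only result we quote.

The torus $H:=(\KK^*)^n$ acts on $\overline Y:=\operatorname{Spec}R$, and the inclusion of
$R$ gives a dominant morphism $\kappa\colon\KK^{2n}\to\overline Y$. Each ample class
$w\in\ZZ_{>0}^n$, called a {\it weight}, yields a set of semistable points with a good
quotient
\[
 q_w\colon\Yss(w)\ \to\ Y_w:=\operatorname{Proj}\bigoplus_{k\ge0}R_{kw},
\]
and the {\it enveloped quotient} $V_w:=q_w(\Yss(w)\cap\operatorname{im}\kappa)$. Let
$\omega(y)$ be the cone spanned by the degrees of those generators which do not vanish at
$y\in\overline Y$. Then $y\in\Yss(w)$ if and only if $w\in\omega(y)$. Hence there are only
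finitely many sets $\Yss(w)$. The inclusions among them make the $Y_w$, and likewise the
$V_w$, into a finite inverse system.

\begin{definition}
The {\it limit quotient} $L:=\overline Y\limquot H$ is the closure of the image of
$\bigcap_w\Yss(w)$ in $\varprojlim Y_w$. The {\it non-reductive limit quotient}
$\PP_1^n\limquot\Ga$ is the closure of the image of
$\operatorname{im}\kappa\cap\bigcap_w\Yss(w)$ in $\varprojlim V_w$. Their normalisations are
denoted by $\tilde L=\overline Y\nlimquot H$ and $\PP_1^n\nlimquot\Ga$.
\end{definition}

Thus $L$ is a closed subvariety of a finite product of varieties $Y_w$, with projections
$\pi_w\colon L\to Y_w$. Since $\kappa$ is dominant, we have
\begin{equation}
\label{eq:nonred}
 \PP_1^n\limquot\Ga\ =\ \bigcap_w\pi_w^{-1}(V_w)\ \subseteq\ L .
\end{equation}
Call $w$ {\it general} if it lies in no proper subspace of $\QQ^n$ spanned by degrees of
generators, and $w(A)\neq w(A^c)$ for all $A\in\cA$.

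\begin{proposition}
\label{pro:open}
For general $w$, the set $V_w$ is open in $Y_w$, and a point $y\in\Yss(w)$ is mapped into
$V_w$ if and only if $b_i(y)\ne0$ for some $i$. In \eqref{eq:nonred} it suffices to
intersect over the general weights. In particular, $\PP_1^n\limquot\Ga$ is open in $L$.
\end{proposition}

\begin{proof}
Suppose $b_i(y)\ne0$. The identity $b_ip_{jk}=b_kp_{ji}-b_jp_{ki}$ shows that $y$ is the
image under $\kappa$ of the point with coordinates $b_j=b_j(y)$ and $a_j=p_{ji}(y)/b_i(y)$.
On the other hand, at a point of $\KK^{2n}$ with all $b_i=0$ every generator vanishes, so
its image is unstable. Hence
$\Yss(w)\cap\operatorname{im}\kappa=\Yss(w)\setminus V(b_1,\ldots,b_n)$, which is open and
$H$-invariant. For general $w$, the cones $\omega(y)$ containing $w$ have full dimension. So
all semistable points have finite stabiliser, and $q_w$ is a geometric quotient. This gives
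the first assertion.

Let $w$ be arbitrary. The finitely many cones $\omega(y)$ are closed, so a general $w'$ whose
ray is close to that of $w$ satisfies $\Yss(w')\subseteq\Yss(w)$. The map $Y_{w'}\to Y_w$
sends $V_{w'}$ into $V_w$, whence $\pi_{w'}^{-1}(V_{w'})\subseteq\pi_w^{-1}(V_w)$.
\end{proof}

Next we describe the $Y_w$ in the affine coordinates $x_i:=a_i/b_i$. A {\it $w$-graph} is a
graph $\Gamma$ on $N$, possibly with multiple edges but without loops, in which each vertex
$i$ has valence at most $w_i$. Set
\[
 x_\Gamma\ :=\prod_{\{j<k\}\text{ edge of }\Gamma}(x_j-x_k),
 \qquad\qquad
 F_w\ :=\ \{x_\Gamma;\ \Gamma\text{ a $w$-graph}\}.
\]
As $p_{jk}=b_jb_k(x_j-x_k)$, the monomials of degree $w$ in the generators are the products
$b^wx_\Gamma$, where the edges of $\Gamma$ record the factors $p_{jk}$. One of the generators
$b_i$ occurs in the monomial if and only if $\Gamma$ has fewer than $|w|/2$ edges.

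Call $w$ {\it admissible} if $|w|$ is even and $R_w$ generates $\bigoplus_kR_{kw}$. Every
weight has an admissible multiple, and passing to a multiple changes neither $Y_w$ nor
$V_w$. For admissible $w$, the variety $Y_w$ is the closure of the image of the map from
$\KK^n$ to projective space whose components are the elements of $F_w$. These include $1$ and
all $x_j-x_k$ with $j<k$. Therefore $Y_w$ and $L$ have the function field
\[
 K\ :=\ \KK(x_2-x_1,\ldots,x_n-x_1).
\]
We identify $K$ with the function field of $P:=\PP_1^{n-1}$ by
$[T_i:S_i]=[1:x_i-x_1]$.

\section{Point configurations on \texorpdfstring{$\PP_1$}{P1} and valuations}
\label{sec:val}

In this section we evaluate valuations on $I_A$ and $F_w$. A {\it model} is a projective
variety with function field $K$. It {\it dominates} another model if the birational map to
it is a morphism. A {\it valuation} is a valuation $v\colon K^*\to\ZZ$ which is trivial on
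$\KK^*$. It has a centre on every model. Conversely, every closed point of a model is a
centre: blow it up, normalise, and take the order along a prime divisor over the point.

For a finite set $F\subseteq K^*$ let $v(F)$ be the least value of $v$ on $F$. For a non-zero
coherent fractional ideal $I$ on a model, let $v(I)$ be the least value of $v$ on the stalk
of $I$ at the centre. This number is additive in products and does not change when $I$ is
extended to a dominating model. For a Cartier divisor $D$ put $v(D):=v(\cO(-D))$. A function
$\varphi$ on the set of valuations is {\it $\QQ$-Cartier on} a model $W$ if there are an
integer $m>0$ and a Cartier divisor $D$ on $W$ with $m\varphi(v)=v(D)$ for all $v$. These
functions form a $\QQ$-vector space.

\begin{lemma}
\label{lem:cartier}
A non-zero coherent fractional ideal $I$ on a normal model $W$ is invertible if and only if
the function $v\mapsto v(I)$ is $\QQ$-Cartier on $W$.
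\end{lemma}

\begin{proof}
Necessity is clear. Suppose that $m\,v(I)=v(D)$ for all $v$. On an affine neighbourhood of a
closed point $z$, let $f_1,\ldots,f_r$ generate $I$ and let $g$ define $D$. The functions
$f_j^m/g$ have non-negative order along all prime divisors of this neighbourhood, so they
are regular. Choose $v$ with centre $z$ and $i$ with $v(f_i)=v(I)$. Then $f_i^m/g$ is a unit
at $z$. Hence every $(f_j/f_i)^m$, and by normality every $f_j/f_i$, is regular at $z$. Thus
$f_i$ generates $I$ at $z$.
\end{proof}

\begin{construction}
Let $v$ be a valuation. Put $d_{jj}:=0$ and
\[
 d_{jk}\ :=\ \max\big(0,\,-v(x_j-x_k)\big)\qquad\text{for }j\ne k .
\]
Then $d_{ik}\le\max(d_{ij},d_{jk})$. So for each integer $r\ge0$ the relation $d_{jk}\le r$
defines a partition $\Pi_r$ of $N$. These partitions become coarser as $r$ grows, and
eventually $\Pi_r=\{N\}$. For $A\in\cA$ we set
\[
 \ell_A\ =\ \ell_A(v)\ :=\ \#\{r\ge0;\ A\in\Pi_r\}\ +\ \#\{r\ge0;\ A^c\in\Pi_r\},
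\]
and we write $\cN(v):=\{A\in\cA;\ \ell_A>0\}$.
\end{construction}

Two properties are immediate. Say that a set {\it separates} $j$ and $k$ if it contains
exactly one of them. Two blocks of $\Pi_r$ do so if $r<d_{jk}$, and none otherwise. Hence
\begin{equation}
\label{eq:split}
 2\,d_{jk}\ =\sum_{A\in\cA\text{ separates }j,k}\ell_A .
\end{equation}
Secondly, $\cN(v)$ is {\it laminar}: any two members $A,B$ are disjoint or one contains the
other. Indeed, this holds for the blocks of the partitions $\Pi_r$. So one of the sets
$A\cap B$, $A\cap B^c$, $A^c\cap B$, $A^c\cap B^c$ is empty, and the last one contains $1$.

\begin{proposition}
\label{pro:formulas}
Put $\mu_A(w):=\min(w(A),w(A^c))$. For every valuation $v$ we have
\begin{align}
 v(I_A)\ &=\ \sum_{A\subseteq B\in\cA}\ell_B
   &&\text{for all }A\in\cA,\label{eq:I}\\
 -2\,v(F_w)\ &=\ \sum_{A\in\cA}\mu_A(w)\,\ell_A
   &&\text{for all weights $w$ with $|w|$ even.}\label{eq:F}
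\end{align}
\end{proposition}

\begin{proof}
For $i\in N_2$ choose $u_i\in\{1,x_i-x_1\}$ with $v(u_i)=-d_{1i}$. At the centre of $v$, the
ideal $I_A$ is generated by the functions $u_i^{-2}$ and $(x_j-x_k)/(u_ju_k)$ with
$i,j,k\in A$ and $j\neq k$. Their values are $2d_{1i}$ and $d_{1j}+d_{1k}+v(x_j-x_k)$. Since
$d_{1j}+d_{1k}\ge\min(2d_{1j},2d_{1k})$, replacing $v(x_j-x_k)$ by $-d_{jk}$ does not change
the least of these values. Allowing $j=k$ and using \eqref{eq:split}, we get
\[
 v(I_A)\ =\ \min_{j,k\in A}\,(d_{1j}+d_{1k}-d_{jk})
 \ =\ \min_{j,k\in A}\ \sum_{B\ni j,k}\ell_B\ \ge\ \sum_{B\supseteq A}\ell_B .
\]
Fix $j\in A$. The members of $\cN(v)$ which contain $j$ but not all of $A$ form a chain, so
some $k\in A$ lies in none of them. This pair $j,k$ gives equality and proves \eqref{eq:I}.

For a $w$-graph $\Gamma$ let $e_A(\Gamma)$ be the number of edges between $A$ and $A^c$. It
is at most $\mu_A(w)$, so \eqref{eq:split} yields
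\begin{equation}
\label{eq:bound}
 -2\,v(x_\Gamma)\ \le\sum_{\{j,k\}\text{ edge}}2\,d_{jk}
 \ =\ \sum_{A\in\cA}e_A(\Gamma)\,\ell_A\ \le\ \sum_{A\in\cA}\mu_A(w)\,\ell_A .
\end{equation}
We construct a graph for which equality holds. Order $N$ so that all blocks of all $\Pi_r$
are intervals. Following this order, label the vertices of a regular $|w|$-gon, giving the
label $i$ to $w_i$ consecutive vertices. For $A\in\cN(v)$, the vertices labelled by $A$ and
by $A^c$ form complementary arcs. The shorter arc has $\mu_A(w)\le|w|/2$ vertices, no two of
them opposite. So $A$ separates the labels of exactly $\mu_A(w)$ opposite pairs.

For each opposite pair whose labels $j,k$ satisfy $d_{jk}>0$, draw an edge $\{j,k\}$. We call
the resulting $w$-graph $\Gamma$ {\it antipodal}. The number $-2v(x_\Gamma)$ is the sum of
$2d_{jk}$ over all opposite pairs. By \eqref{eq:split}, this sum is
$\sum_A\mu_A(w)\ell_A$.
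\end{proof}

\begin{example}
Let $n=3$. The values of $v$ on $I_{\{2\}}$, $I_{\{3\}}$, $I_{\{2,3\}}$ are
$\ell_2+\ell_{23}$, $\ell_3+\ell_{23}$ and $\ell_{23}$. For the weights $(1,2,1)$, $(1,1,2)$,
$(2,1,1)$, the numbers $-2v(F_w)$ are
\[
 2\ell_2+\ell_3+\ell_{23},\qquad \ell_2+2\ell_3+\ell_{23},\qquad \ell_2+\ell_3+2\ell_{23}.
\]
Each triple spans the same space of functions as $\ell_2,\ell_3,\ell_{23}$.
\end{example}

\section{Iterated blow-ups}
\label{sec:blowups}

Here we replace the iterated blow-up by a single one. Let $M$ be the blow-up of $P$ in the
product $\prod_{A\in\cA}I_A$ and let $\tilde M$ be its normalisation. A model dominates $M$
if and only if it dominates $P$ and all $I_A$ become invertible on it.

\begin{proposition}
\label{pro:iterated}
For every order as in the introduction, the models $\nBl(\PP_1^{n-1})$ and $\tilde M$
coincide.
\end{proposition}

The proof rests on the following dimension count.

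\begin{lemma}
\label{lem:divisor}
If $v$ is the order along a prime divisor of $\tilde M$, then $\cN(v)$ has at most one
element.
\end{lemma}

\begin{proof}
Write $\cN:=\cN(v)$. Let $z$ be the centre of $v$ on $P$ and $k_0$ its residue field. By
\eqref{eq:I}, the point $z$ lies on $X_A$ if and only if $A$ is contained in a member of
$\cN$. For such $A$, the functions $t_i:=T_i/S_i$ with $i\in A$ vanish at $z$, and $I_A$ is
generated at $z$ by
\[
 G_A\ :=\ \{t_i^2,\ t_j-t_k;\ i,j,k\in A,\ j\ne k\}.
\]
Pick $g_A\in G_A$ of least value. In the residue field of $v$, let $k_A$ be the subfield
generated over $\KK$ by the residues of the $f/g_A$ with $f\in G_A$. It does not depend on
the choice of $g_A$. By the standard charts of a blow-up, $k_0$ and the $k_A$ generate the
residue field of the centre of $v$ on $M$. This field has transcendence degree $n-2$,
because $\tilde M\to M$ is finite. If $B$ is the smallest member of $\cN$ containing $A$,
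then $G_A\subseteq G_B$ and $v(I_A)=v(I_B)$, so $k_A\subseteq k_B$. Consequently
\[
 n-2\ \le\ \trdeg k_0+\sum_{A\in\cN}\trdeg k_A .
\]

Let $A\in\cN$. Its {\it children} are the maximal members of $\cN$ properly contained in $A$;
they are pairwise disjoint. The residues of the $f/g_A$ span a $\KK$-vector space which
contains $1$, so its dimension is at least $\trdeg k_A+1$. For a child $B$ we have
$v(I_B)>v(I_A)$, hence all $f\in G_B$ give the residue $0$. The differences $t_j-t_k$
therefore contribute at most
\[
 \delta_A\ :=\ (|A|-1)\ -\sum_{B\text{ child of }A}(|B|-1)
\]
to the dimension. The squares all give the same residue, as
$t_j^2-t_k^2=(t_j-t_k)(t_j+t_k)$ has value greater than $v(g_A)$. They contribute at most
$1$, and nothing if $A$ has a child. Thus $\trdeg k_A\le\delta_A$, with strict inequality
if $A$ has a child.

Let $A_1,\ldots,A_s$ be the maximal members of $\cN$, and let $c$ be the number of members
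having a child. The sum of all $\delta_A$ telescopes to $\sum_i(|A_i|-1)$. The $A_i$ are
disjoint and the corresponding coordinates vanish at $z$, so
$\trdeg k_0\le n-1-\sum_i|A_i|$. Altogether we obtain $n-2\le n-1-s-c$. Hence $\cN$ is empty,
or $s=1$ and $c=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:iterated}]
Let $Z$ be the model reached after some of the steps, and let $\mathcal B\subseteq\cA$
consist of the sets used so far. For $B\in\mathcal B$, the inverse image in $Z$ of the centre
of the corresponding step is an effective Cartier divisor $E_B$. We show by induction that
\[
 (*)\qquad \tilde M\text{ dominates }Z,\qquad
 I_B\cO_Z=\cO_Z\Big(-\sum_{C\supseteq B}E_C\Big)\quad\text{for all }B\in\mathcal B .
\]
This is trivial for $Z=P$. Assume it for $Z$. Comparing with \eqref{eq:I}, from larger to
smaller sets, we find $v(E_B)=\ell_B(v)$ for all $B\in\mathcal B$ and all $v$. Let $A$ be the
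next set. All its proper supersets in $\cA$ belong to $\mathcal B$, so we can form the
fractional ideal
\[
 J\ :=\ I_A\cdot\cO_Z\Big(\sum_{B\supsetneq A}E_B\Big),
 \qquad\text{which satisfies}\qquad v(J)=\ell_A(v).
\]

We claim that $J\subseteq\cO_Z$. Let $z\in Z$ be a closed point, and let $v$ have centre $z$.
The sets $B\supsetneq A$ with $z\in E_B$ lie in $\cN(v)$, so they form a chain. If it is
empty, then $J=I_A\cO_Z$ near $z$. Otherwise let $C$ be its smallest member. By $(*)$ we have
$J=I_A\cdot(I_C\cO_Z)^{-1}$ near $z$, and the claim follows from $I_A\subseteq I_C$.

The proper transform of $X_A$ is the scheme-theoretic closure of its inverse image in
$Z^\circ:=Z\setminus\bigcup_{B\in\mathcal B}E_B$. Its ideal $J'$ is thus the largest ideal
that agrees with $I_A\cO_Z$ on $Z^\circ$. In particular $J\subseteq J'$, with equality on
$Z^\circ$. Let $v$ be the order along a prime divisor of $\tilde M$. If $\ell_A(v)=0$, then
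$v(J')\ge0=v(J)$. If $\ell_A(v)>0$, then $v(E_B)=0$ for all $B\in\mathcal B$ by
Lemma~\ref{lem:divisor}; so the centre of $v$ lies in $Z^\circ$, and $v(J')=v(J)$. Since
$\tilde M$ is normal and $J\cO_{\tilde M}$ is invertible, this proves
$J'\cO_{\tilde M}\subseteq J\cO_{\tilde M}$. Hence
\[
 J'\cO_{\tilde M}\ =\ J\cO_{\tilde M}.
\]
So $\tilde M$ dominates the blow-up $Z'$ of $Z$ in $J'$, and $v(J')=v(J)$ holds for every
valuation. On $Z'$ we have $J\cO_{Z'}\subseteq J'\cO_{Z'}=\cO_{Z'}(-E_A)$. Thus
$J\cdot\cO_{Z'}(E_A)$ is an ideal on which every valuation vanishes. As each closed point is
a centre, it is the unit ideal. This is $(*)$ for $Z'$.

After the last step all $I_A$ are invertible; those with $|A|=1$ were so from the start.
Hence there are birational morphisms $\tilde M\to\Bl(\PP_1^{n-1})\to M$, and the assertion
follows by normalising.
\end{proof}

\section{The limit quotient and the blow-up}
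\label{sec:main}

We can now prove the main results. The first one is \cite[Theorem~5.1]{Bae}.

\begin{theorem}
\label{thm:blowup}
For every order as in the introduction, the natural birational map between
$\tilde L=\overline Y\nlimquot H$ and $\nBl(\PP_1^{n-1})$ is an isomorphism.
\end{theorem}

The second one locates the non-reductive quotient in this variety.

\begin{theorem}
\label{thm:open}
The differences $x_j-x_k$ define morphisms $\tilde L\to\PP_1$. The open subset
$\PP_1^n\nlimquot\Ga\subseteq\tilde L$ is the complement of
\[
 \bigcup_{i<j<k}\{\,x_i-x_j=\infty,\ \ x_i-x_k=\infty,\ \ x_j-x_k=\infty\,\}.
\]
\end{theorem}

We first compare the two projective varieties, and then turn to their open subsets.

\subsection*{Step 1}
We show that $L$ and $M$ are dominated by the same normal models.

\begin{proposition}
\label{pro:compare}
For a normal model $W$ the following statements are equivalent.
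\begin{enumerate}
 \item[(i)] $W$ dominates $L$.
 \item[(ii)] All functions $\ell_A$, $A\in\cA$, are $\QQ$-Cartier on $W$.
 \item[(iii)] $W$ dominates $M$.
\end{enumerate}
If they hold, then every $x_j-x_k$ defines a morphism $W\to\PP_1$.
\end{proposition}

\begin{proof}
The rational map from $W$ to projective space given by a finite set $F\subseteq K^*$ is a
morphism if and only if $F\cO_W$ is invertible. So by Lemma~\ref{lem:cartier}, statement (i)
means that $v\mapsto v(F_w)$ is $\QQ$-Cartier on $W$ for all admissible $w$.

The hyperplanes $w(A)=w(A^c)$, $A\in\cA$, are pairwise distinct and meet the open positive
orthant. Near a positive point lying only on the hyperplane of $A$, the function $\mu_A$ is
not linear, whereas all other $\mu_B$ are. Hence the $\mu_A$ are linearly independent
functions on $\QQ_{>0}^n$. They are homogeneous, so the vectors $(\mu_A(w))_{A\in\cA}$ with
$w$ admissible span $\QQ^{\cA}$. By \eqref{eq:F}, the functions $v\mapsto v(F_w)$ therefore
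span the same $\QQ$-vector space as the $\ell_A$. Thus (i) and (ii) are equivalent.

Assume (ii). By \eqref{eq:split}, the function $v(\{1,x_j-x_k\})=-d_{jk}$ is $\QQ$-Cartier on
$W$, so $x_j-x_k$ defines a morphism to $\PP_1$. In particular, $W$ dominates $P$. By
\eqref{eq:I} and Lemma~\ref{lem:cartier} all $I_A\cO_W$ are invertible, which gives (iii).
Conversely, (iii) makes all functions $v\mapsto v(I_A)$ $\QQ$-Cartier on $W$. Solving the
triangular system \eqref{eq:I} for the $\ell_A$ gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
By Proposition~\ref{pro:compare} and the universal property of normalisation, $\tilde L$ and
$\tilde M$ dominate each other. Now apply Proposition~\ref{pro:iterated}.
\end{proof}

\subsection*{Step 2}
By Proposition~\ref{pro:open}, the variety $\PP_1^n\nlimquot\Ga$ is the open set of all
$p\in\tilde L$ whose image $p_w\in Y_w$ lies in $V_w$ for every general admissible $w$. It
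remains to make this condition explicit and to embed $U/\Ga$.

\begin{proof}[Proof of Theorem~\ref{thm:open}]
The first assertion is part of Proposition~\ref{pro:compare}. Let $p\in\tilde L$ be a closed
point and $v$ a valuation with centre $p$. Then $x_j-x_k$ is infinite at $p$ if and only if
$d_{jk}>0$. So we must show that $p\in\PP_1^n\nlimquot\Ga$ holds precisely when $\Pi_0$ has
at most two blocks.

Let $w$ be general and admissible, and choose $y\in\Yss(w)$ over $p_w$. For an $mw$-graph
$\Gamma$, where $m\ge1$, the monomial $b^{mw}x_\Gamma$ is non-zero at $y$ if and only if
$v(x_\Gamma)=v(F_{mw})$. Call such a graph {\it optimal}. Since $w$ lies in the interior of
$\omega(y)$, some monomial of some degree $mw$ involves exactly the generators which do not
vanish at $y$. Proposition~\ref{pro:open} now shows that
\[
 p_w\in V_w\quad\iff\quad
 \text{for some $m$, an optimal $mw$-graph has fewer than $m|w|/2$ edges.}
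\]

Suppose that $\Pi_0$ has at most two blocks. As $w$ is general, one block $C$ has
$w(C)>|w|/2$. Then two opposite vertices of the $|w|$-gon carry labels from $C$, and this
pair contributes no edge to the antipodal graph. That graph is optimal, so $p_w\in V_w$.

If $\Pi_0$ has at least three blocks, choose $w$ general and admissible with $w(C)<|w|/2$ for
all blocks $C$. For each of them, $C$ or $C^c$ lies in $\cN(v)$. An optimal $mw$-graph gives
equality in \eqref{eq:bound}, so $m\,w(C)$ of its edges leave $C$. Summing over the blocks,
we see that it has $m|w|/2$ edges. Hence $p_w\notin V_w$.
\end{proof}

\begin{proof}[Proof of the Theorem of the introduction]
The second embedding follows from Proposition~\ref{pro:open} and Theorem~\ref{thm:blowup}.
For the first one, consider the rational map $\varphi\colon U\dashrightarrow\tilde L$ given
by $K\subseteq\KK(x_1,\ldots,x_n)$. The sets $U_i:=\{x\in U;\ x_i\ne\infty\}$ cover $U$.

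The map $U_1\to P$, $x\mapsto([1:x_i-x_1])_{i\in N_2}$, is a trivial $\Ga$-bundle over the
open set of points whose components differ from each other and from $[1:0]$. All $I_A$ are
invertible on this set, so $\tilde L=\tilde M\to P$ is an isomorphism over it. Hence
$\varphi$ is regular on $U_1$ and makes it a trivial $\Ga$-bundle over an open subset of
$\tilde L$. The symmetric group permutes the sets $F_w$ up to signs and so acts on
$\tilde L$. Therefore the same holds for every $U_i$.

Thus $\varphi$ is a morphism with open image. An invariant morphism from $U$ to a separated
variety descends uniquely to each $\varphi(U_i)$. The descended maps agree on a dense open
set, so they glue. This proves $\varphi(U)=U/\Ga$. For $n\ge3$, any two points of $U$ lie in
a common $U_i$, so the fibres of $\varphi$ are the orbits.

Finally, among any three components of $x\in U$ at least two are finite, and then so is their
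difference. By Theorem~\ref{thm:open}, the set $\varphi(U)$ lies in $\PP_1^n\nlimquot\Ga$.
\end{proof}

\begin{remark}
\label{rem:correction}
The procedure in \cite[Theorem~5.2]{Bae} is meant to produce $\PP_1^n\nlimquot\Ga$ from the
blow-up, and it deletes only points lying over $X_{N_2}$. For $n\ge4$ this is too little.
Take distinct $c_3,\ldots,c_n\in\KK^*$ and let $p\in\tilde L$ be the limit for $t\to0$ of the
configurations
\[
 (x_1,\ldots,x_n)\ =\ (0,\ 1,\ c_3/t^2,\ \ldots,\ c_n/t^2).
\]
Its image in $P$ has $[T_2:S_2]=[1:1]$, so $p$ does not lie over $X_{N_2}$. But $x_1-x_3$,
$x_1-x_4$ and $x_3-x_4$ are infinite at $p$, so $p\notin\PP_1^n\nlimquot\Ga$.

For $n=4$ this is easily confirmed by hand. Lift the curve to $\overline Y$ by setting all
$b_i=t$. At the limit point the $b_i$ and $p_{12}$ vanish and the other $p_{jk}$ do not. This
point is semistable for every general $w$ close to the ray through $(1,1,2,2)$, and it is not
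mapped into $V_w$. The Theorem of the introduction is not affected.
\end{remark}

\end{document}
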